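\documentclass[12pt]{article}
\usepackage[letterpaper,margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\JJ}{\mathbb J}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\N}{\mathcal N}
\newcommand{\del}{\partial}
\newcommand{\delbar}{\overline{\partial}}
\newcommand{\ol}{\overline}
\newcommand{\type}{\operatorname{type}}
\newcommand{\im}{\operatorname{im}}

\title{\bf Generalized K\"ahler manifolds with exact torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study compact generalized K\"ahler manifolds whose torsion 3-form is exact. We prove that the type-change loci of the two generalized complex structures must intersect if both are nonempty. If the two underlying Poisson structures admit traces, for instance if each has a compact leaf, we prove that both complex structures are tamed by symplectic forms. In that case either one of the generalized complex structures is symplectic or the tangent bundle splits holomorphically. In dimension six this dichotomy holds with no hypothesis, and so $S^6$ is not generalized K\"ahler. The proofs rest on the Hodge decomposition of the class of a point.
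\end{abstract}

\tableofcontents

\section{Introduction}\label{intro}

Let $(M,\JJ_+,\JJ_-)$ be a compact connected generalized K\"ahler manifold of real dimension $2n$, with underlying complex structures $I_\pm$, real Poisson structures $P_\pm$ and torsion 3-form $H$. We call it \emph{untwisted} if $H$ is exact, as is automatic when $b_3(M)=0$. K\"ahler manifolds and their deformations by holomorphic Poisson structures are untwisted. The non-K\"ahler examples known to us are all twisted. They include compact Lie groups \cite{Gua14}, the solvmanifold of Fino and Tomassini \cite{FT}, and the blow-ups of Cavalcanti and Gualtieri \cite{CG11} and van der Leer Dur\'an \cite{vdLD}.

In dimension four this is forced. Apostolov and Gualtieri \cite{AG} showed that $H$ is exact precisely when $b_1(M)$ is even, that is, when the surface is K\"ahler. By Apostolov, Gauduchon and Grantcharov \cite{AGG}, if the type is even then one of the two disjoint loci $D_\pm$ of complex points is empty. In higher dimensions, Gualtieri's Hodge decomposition \cite{Gua04} gives parity constraints on the Betti numbers of an untwisted manifold. It has remained unclear whether such a manifold is K\"ahler, symplectic, or even has $b_2\neq0$.

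Our starting point is that the class of a point is nonzero in $H$-twisted cohomology exactly when $H$ is exact. Its Hodge components can be computed along any suitable Poisson submanifold of $\JJ_+$, and equally along one of $\JJ_-$. Comparing the two computations gives the following results for untwisted manifolds of any dimension.
\begin{itemize}
\item Every compact generalized Poisson submanifold of $\JJ_+$ meets every compact generalized Poisson submanifold of $\JJ_-$. Consequently $\type\JJ_+(x)+\type\JJ_-(y)\le n$ for \emph{all} $x,y\in M$ (Theorem~\ref{meet}). This extends the four-dimensional statement about $D_\pm$.
\item If $P_+$ and $P_-$ admit traces, then $I_+$ and $I_-$ are tamed by symplectic forms (Theorem~\ref{tame}). The hypothesis holds for any structure which has a compact leaf, is stable, or is generalized Calabi--Yau.
\item Under the same hypothesis, either $\JJ_+$ or $\JJ_-$ is symplectic, or the holomorphic tangent bundle splits (Theorem~\ref{split}).
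\end{itemize}

After some preliminaries in Section~\ref{prelim}, we recall the Hodge decomposition in Section~\ref{hodge}. There we also show that it depends only on the Aeppli class of the metric. This bounds the volume on the Aeppli class of any pluriclosed metric with exact torsion, and yields a criterion for being K\"ahler. The results above are proved in Section~\ref{point}. In Section~\ref{six} we show that an untwisted six-manifold is symplectic unless $I_+$ and $I_-$ commute.

We do not prove that every untwisted manifold is K\"ahler. Two steps are missing. The first is to remove the hypothesis on traces, which can fail (Example~\ref{ruled}). The second is to pass from a taming form to a K\"ahler form. This is the conjecture of Streets and Tian \cite{ST}; see \cite{CC} for recent partial results.

\section{Bi-Hermitian data and submanifolds}\label{prelim}

An untwisted generalized K\"ahler structure is given \cite{Gua14} by a metric $g$, a 2-form $b$ and two $g$-orthogonal complex structures $I_\pm$ satisfying
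\begin{equation}\label{gk}
d^c_+\omega_+=-d^c_-\omega_-=db,
\end{equation}
where $\omega_\pm=gI_\pm$ and $d^c=i(\delbar-\del)$. The bundle $T\oplus T^*$ is the sum of the definite subbundles
\[
C_\pm=\{X\pm gX-\iota_Xb\ :\ X\in T\}\cong T,
\]
and $\JJ_\pm$ acts by $I_+$ on $C_+$ and by $\pm I_-$ on $C_-$. The Poisson structures are
\[
P_\pm=\tfrac12(I_+\mp I_-)g^{-1},
\]
and the type of $\JJ_\pm$ is half the corank of $P_\pm$. The kernel of $[I_+,I_-]$ is the direct sum of the kernels of $I_+\pm I_-$, and its codimension is divisible by four. Hence at each point
\begin{equation}\label{types}
\type\JJ_++\type\JJ_-\le n,\qquad \type\JJ_++\type\JJ_-\equiv n \pmod 2,
\end{equation}
with equality exactly where $I_+$ and $I_-$ commute.

We use two symmetries of \eqref{gk}. Replacing $I_-$ by $-I_-$ exchanges $\JJ_+$ and $\JJ_-$. Replacing $(b,I_+,I_-)$ by $(-b,I_-,I_+)$ exchanges the complex structures and changes $P_\pm$ at most by a sign.

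The bundle $T\oplus T^*$ acts on forms by $(X+\xi)\cdot\phi=\iota_X\phi+\xi\wedge\phi$. The Mukai pairing $(\phi,\psi)=(\phi^\top\wedge\psi)_{\rm top}$, where $\top$ is the reversal anti-automorphism, satisfies
\begin{equation}\label{mukai}
(v\cdot\phi,\psi)=(\phi,v\cdot\psi),\qquad \int_M(d\phi,\psi)=-\int_M(\phi,d\psi).
\end{equation}
A generalized complex structure $\JJ$ acts on forms by the traceless operator, also written $\JJ$, determined by $[\JJ,v\,\cdot]=(\JJ v)\,\cdot$. We need the following facts about it \cite{Gua11}. It is real and skew for the Mukai pairing. Its components have degrees $-2,0,2$, and the first is contraction with the Poisson structure $P$, up to sign. Its eigenbundles $U^k$, $|k|\le n$, have eigenvalue $ik$, and $U^{n-j}$ has the parity of $j+\type\JJ$. Integrability means that $d$ maps sections of $U^k$ to sections of $U^{k+1}\oplus U^{k-1}$.

\begin{lemma}\label{closed}
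If a current $\nu$ and its image $\JJ\nu$ are closed, then $\JJ^k\nu$ is closed for all $k$.
\end{lemma}
\begin{proof}
Write $d=\delta^++\delta^-$, with $\delta^\pm$ mapping $U^k$ to $U^{k\pm1}$. Then $[\JJ,d]=i(\delta^+-\delta^-)$, so $\delta^+\nu=\delta^-\nu=0$. It follows that each $U^k$-component of $\nu$ is closed.
\end{proof}

A submanifold $\iota:Y\to M$ is \emph{generalized Poisson} for $\JJ$ if $\JJ(N^*Y)=N^*Y$. These are the centres of the blow-ups in \cite{CG11,vdLD}. That they inherit a generalized K\"ahler structure is known; we also need to compare the actions on forms.

\begin{lemma}\label{restrict}
Let $Y$ be generalized Poisson for $\JJ=\JJ_+$ or $\JJ_-$. Then $(g,b,I_\pm)$ restricts to an untwisted generalized K\"ahler structure on $Y$, and the corresponding structure $\JJ^Y$ satisfies $\iota^*\JJ\phi=\JJ^Y\iota^*\phi$ for all forms $\phi$.
\end{lemma}
\begin{proof}
Let $X$ be normal to $Y$. The covector $2gX$ is the difference of the lifts of $X$ to $C_+$ and $C_-$. Since $\JJ_\pm(2gX)$ is again a covector, we get $I_+X=\pm I_-X$ and $\JJ_\pm(2gX)=2gI_+X$. So the normal bundle, and hence $TY$, is invariant under both complex structures, and \eqref{gk} restricts to $Y$. The structure induced by $\JJ$ on $(N^*Y)^\perp/N^*Y=TY\oplus T^*Y$ is $\JJ^Y$, as one sees on the lifts of $TY$ to $C_\pm$.

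At a point of $Y$, the kernel of $\iota^*$ is the ideal generated by $N^*Y$, which $\JJ$ preserves. Thus $\JJ$ descends to an operator on $\wedge^\bullet T^*Y$. This operator has the same commutators with Clifford multiplication as $\JJ^Y$, so the two differ by a scalar. Both are real with imaginary spectrum, so the scalar is zero.
\end{proof}

\begin{lemma}\label{stratum}
If the set where $\type\JJ\ge k$ is nonempty, it contains a compact connected generalized Poisson submanifold.
\end{lemma}
\begin{proof}
By Bailey's theorem \cite{Bai}, $\JJ$ is locally equivalent to the product of a symplectic $\RR^{2m}$ with a holomorphic Poisson manifold. In such a chart our closed set $Z_0$ has the form $\RR^{2m}\times Z$, where $Z$ is an analytic set invariant under Hamiltonian flows. Let $Z_{j+1}$ be the set of points at which $Z_j$ fails to be a smooth submanifold. An analytic set is a smooth submanifold only at its regular points \cite[\S2]{Mil}. Hence each $Z_j$ is closed and locally of the same form, and the dimension drops at each step. The last nonempty $Z_j$ is a compact submanifold. In each chart its conormal bundle is complex and is killed by the Poisson tensor, so it is preserved by $\JJ$. Any connected component will do.
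\end{proof}

\section{Hodge decomposition}\label{hodge}

The Hodge decomposition is due to Gualtieri \cite{Gua04}, and was extended to pluriclosed metrics by Cavalcanti \cite{Cav}. We include a proof, since we need its precise form.

Let $(M,I,\omega)$ be a compact connected Hermitian manifold and let $b$ be a real 2-form with $db=-d^c\omega$. In the generalized K\"ahler case we take $I=I_-$. Setting $\Xi=b+i\omega$, the condition says that $d\Xi$ has no components of type $(1,2)$ or $(0,3)$. The isotropic bundle
\[
\ell=\{X-\iota_X\Xi\ :\ X\in T^{0,1}\}
\]
satisfies $\ell\oplus\ol\ell=C_-\otimes\CC$. Let $W_0$ be the bundle of forms annihilated by $\ell$, and let $W_q=(\wedge^q\ol\ell)\cdot W_0$. The complex forms are the direct sum of $W_0,\dots,W_n$, and
\begin{equation}\label{filt}
\ol{W_q}=W_{n-q},\qquad W_0\oplus\dots\oplus W_q=e^{\Xi}\wedge\bigoplus_{q'\le q}\wedge^{\bullet,q'}.
\end{equation}
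The second identity holds because both sides consist of the forms annihilated by $\wedge^{q+1}\ell$. Let $\N$ be the operator equal to $q$ on $W_q$. We give forms the Hermitian product
\[
\langle\phi,\psi\rangle=\int_M g\big(e^{-b}\phi,\ e^{-b}\ol\psi\big)\,\frac{\omega^n}{n!},
\]
and call $\phi$ \emph{harmonic} if it is killed by $d$ and its adjoint $d^*$. By ellipticity, each de Rham class has a unique harmonic representative, which in general has mixed degree.

\begin{prop}[\cite{Gua04,Cav}]\label{decomp}
The bundles $W_q$ are orthogonal, and
\begin{equation}\label{polar}
\langle\phi,\psi\rangle=i^n(-1)^q\int_M(\phi,\ol\psi)\qquad\text{for }\psi\in\Gamma(W_q).
\end{equation}
Harmonic projection commutes with $\N$, so that $H^\bullet(M,\CC)=H_0\oplus\dots\oplus H_n$, where $H_q$ consists of the classes of harmonic sections of $W_q$.
\end{prop}
\begin{proof}
For the pointwise product, $C_+$ acts by self-adjoint and $C_-$ by skew-adjoint operators. Therefore $\N$ is self-adjoint. The operator $\epsilon=(-1)^\N$ commutes with $C_+$ and anticommutes with $C_-$. By \eqref{mukai}, the sesquilinear form $(\phi,\ol{\epsilon\psi})$ has the same adjointness properties as the pointwise product, so the two are proportional by Schur's lemma. For $\phi=\psi=e^\Xi$ they equal $(-2i\omega)^n/n!$ and $2^n\omega^n/n!$, which proves \eqref{polar}.

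Since $d(e^\Xi\psi)=e^\Xi(d\psi+d\Xi\wedge\psi)$, the operator $d$ raises $q$ by at most one. By conjugation it lowers $q$ by at most one. Write $d=d_{1}+d_0+d_{-1}$ accordingly. From \eqref{mukai} and \eqref{polar},
\begin{equation}\label{adj}
d^*=-\epsilon d\epsilon=d_1-d_0+d_{-1}.
\end{equation}
The harmonic forms are the kernel of $d-d^*=2d_0$, which commutes with $\N$.
\end{proof}

In the generalized K\"ahler case, write $\N_-=\N$ and let $\N_+$ be the analogous operator for $(C_+,I_+)$. Comparing commutators with Clifford multiplication gives
\begin{equation}\label{NJ}
\tfrac12(\JJ_+\pm\JJ_-)=i\big(\N_\pm-\tfrac n2\big).
\end{equation}
Reversal of forms identifies the harmonic forms for $(g,b)$ with those for $(g,-b)$, and carries $\N_+$ to the operator $\N$ of $(g,-b,I_+)$. So Proposition~\ref{decomp} applies to $\N_+$ as well. Thus $\JJ_+$ and $\JJ_-$ commute with harmonic projection, on forms and hence on currents, and they act on $H^\bullet(M,\CC)$ as commuting operators.

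We now observe that the decomposition does not change as the metric moves in its Aeppli class. When $I$ is tamed by a symplectic form, the resulting volume bound is due to Dinew and Popovici \cite{DiP}.

\begin{theorem}\label{volume}
Let $\omega$ be a Hermitian form on a compact connected complex manifold, with $d^c\omega$ exact. Then the volumes of all Hermitian forms $\omega'=\omega+(d\alpha)^{1,1}$, with $\alpha$ a real 1-form, are bounded by a single constant.
\end{theorem}
\begin{proof}
Let $\Xi'=\Xi+i\,d\alpha+\beta$, where the $(2,0)$-form $\beta$ is chosen so that $\operatorname{Im}\Xi'$ has type $(1,1)$. Then $\Xi'=b'+i\omega'$ with $b'$ real, and $d\Xi'$ has no components of type $(1,2)$ or $(0,3)$. So Proposition~\ref{decomp} applies to $(\omega',b')$.

By that proposition and \eqref{filt}, the space $F_q=H_0\oplus\dots\oplus H_q$ consists of the classes which have a closed representative in $e^\Xi\wedge\Omega^{\bullet,\le q}$. Multiplication by $e^\beta$ preserves $\Omega^{\bullet,\le q}$, and $e^{i\,d\alpha}$ acts trivially on cohomology. Hence $F_q$ is the same for $\Xi'$ as for $\Xi$. So is $H_q=F_q\cap\ol{F_{n-q}}$, and by \eqref{polar} so is the norm of the harmonic representative of any class.

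Let $\phi$ be the harmonic representative of the class $1$ for $(\omega',b')$. Its degree zero component is the constant $1$, so $|e^{-b'}\phi|\ge1$ everywhere. The volume of $\omega'$ is therefore at most $\|\phi\|^2$, which does not depend on $\omega'$.
\end{proof}

\begin{corollary}\label{nef}
Let $(M,I,\omega)$ be as in Theorem~\ref{volume}, for example either complex structure of an untwisted generalized K\"ahler manifold.
\begin{enumerate}
\item A semipositive form of the type $(d\alpha)^{1,1}$ is zero. In particular, if $b_2(M)=0$, every holomorphic map from $M$ to a K\"ahler manifold is constant.
\item If $M$ has a nef Bott--Chern class $a$ with $a^n>0$, then $M$ is K\"ahler.
\end{enumerate}
\end{corollary}
\begin{proof}
If $\eta=(d\alpha)^{1,1}\ge0$, then $\int(\omega+t\eta)^n\ge nt\int\omega^{n-1}\wedge\eta$ for all $t>0$, so $\eta=0$.

For the second claim we use three known results. If the volumes $\int(\omega+dd^cf)^n$ of the positive forms $\omega+dd^cf$ are bounded, then a nef class with $a^n>0$ contains a K\"ahler current \cite{GL}. A compact complex manifold with a K\"ahler current is bimeromorphic to a K\"ahler manifold \cite{DP}. Such a manifold is K\"ahler if it has a pluriclosed metric \cite{Chi}.
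\end{proof}

\section{The class of a point}\label{point}

For the rest of the paper $M$ is a compact connected untwisted generalized K\"ahler manifold. Let $p\in H^{2n}(M,\RR)$ be the class of a point. We write $p=p_0+\dots+p_n$ for its decomposition under $\N=\N_-$, and $a_q=\|p_q\|^2$. Exactness of $H$ enters through the fact that $p\ne0$, so that the $a_q$ are not all zero.

\subsection{Moments}

The extreme component $p_0$ detects taming forms.

\begin{lemma}\label{extreme}
If $p_0\ne0$, there is a $(2,0)$-form $\beta$ such that $\Theta=\Xi+\beta$ is closed. The form $\operatorname{Im}\Theta$ is then symplectic, and its $(1,1)$-part is $\omega_-$.
\end{lemma}
\begin{proof}
By \eqref{polar}, we have $a_0=\langle p_0,p\rangle=i^n\int(p_0,p)$. This is $i^n$ times the degree zero component of $p_0$, which is therefore nonzero. After rescaling, the harmonic representative of $p_0$ is a closed even section of $W_0$ of the form $e^\Xi(1+\beta+\cdots)$, with $\beta$ of type $(2,0)$. Its component of degree two is $\Xi+\beta$. A real 2-form with positive $(1,1)$-part is nondegenerate.
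\end{proof}

To compute the $a_q$, consider the intersection numbers
\[
\mu_{k,l}=\int_M(\JJ_+^k\,p,\ \JJ_-^l\,p),\qquad k,l\ge0.
\]

\begin{lemma}\label{moments}
The numbers $\mu_{k,l}$ do not all vanish. If $\mu_{k,l}=0$ whenever $k+l<n$, then $a_q=\binom nq a_0$ for all $q$, and $p_0\ne0$.
\end{lemma}
\begin{proof}
Since $p$ is real, \eqref{polar} gives
\begin{equation}\label{mom}
i^n\int_M(\N^jp,p)=\sum_{q=0}^n(-1)^q\,q^j\,a_q .
\end{equation}
The operators $\JJ_\pm$ commute and are skew for the Mukai pairing. By \eqref{NJ}, the left side is thus a linear combination of the $\mu_{k,l}$ with $k+l\le j$. If it vanishes for $0\le j<n$, we have $n$ independent linear conditions on $(a_0,\dots,a_n)$. Their solutions are the multiples of the binomial coefficients. Since $p\neq0$, the multiple is nonzero, and then the sum in \eqref{mom} is nonzero for $j=n$.
\end{proof}

The point of this lemma is that $\JJ_+^kp$ and $\JJ_-^lp$ may be computed separately, using different representatives of $p$.

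\subsection{Type-change loci}

\begin{lemma}\label{support}
Let $Y$ be a compact connected generalized Poisson submanifold for $\JJ=\JJ_\pm$. Then each class $\JJ^kp$ is the pushforward of a class on $Y$.
\end{lemma}
\begin{proof}
For a form $\psi$ on $Y$, define the current $\iota_*\psi$ by $\int_M(\iota_*\psi,\phi)=\int_Y(\psi,\iota^*\phi)$. By \eqref{mukai} and Lemma~\ref{restrict}, we have $d\iota_*=\iota_*d$ and $\JJ\iota_*=\iota_*\JJ^Y$. Take $\psi$ to be the harmonic representative of the class of a point on the untwisted manifold $Y$. Then $\iota_*\psi$ represents $\pm p$. Each $(\JJ^Y)^k\psi$ is harmonic, so $\JJ^k\iota_*\psi=\iota_*(\JJ^Y)^k\psi$ is closed. Its class is $\pm\JJ^kp$, since $\JJ$ commutes with harmonic projection.
\end{proof}

\begin{theorem}\label{meet}
On a compact connected untwisted generalized K\"ahler manifold, every compact generalized Poisson submanifold for $\JJ_+$ meets every compact generalized Poisson submanifold for $\JJ_-$. Moreover, there is a point at which both types take their maximal values, and so
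\[
\type\JJ_+(x)+\type\JJ_-(y)\le n\qquad\text{for all }x,y\in M.
\]
In particular, if one of $\JJ_\pm$ has a complex point, the other is symplectic everywhere.
\end{theorem}
\begin{proof}
Suppose two such submanifolds were disjoint; we may take them connected. By Lemma~\ref{support}, the classes $\JJ_+^kp$ and $\JJ_-^lp$ would have representatives with disjoint supports. All the $\mu_{k,l}$ would vanish, contrary to Lemma~\ref{moments}.

By Lemma~\ref{stratum}, the locus where $\JJ_\pm$ has maximal type contains a compact generalized Poisson submanifold. The two loci therefore meet, and we apply \eqref{types} at a common point.
\end{proof}

\subsection{Taming forms}

\begin{defn}
A \emph{trace} for a Poisson structure on a compact manifold is a distribution $\nu$ such that $\nu(1)=1$ and $\nu(\{f,h\})=0$ for all smooth functions $f,h$.
\end{defn}

Any probability measure invariant under Hamiltonian flows is a trace. Examples are given in Section~\ref{examples}.

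\begin{lemma}\label{trace}
If $P_\pm$ has a trace, then the class $\JJ_\pm^kp$ has no components of degree less than $2n-2k$.
\end{lemma}
\begin{proof}
Omit the subscript, and view the trace $\nu$ as a current of top degree, representing $p$. It is closed. The current $\JJ\nu$ is the sum of $\pm\iota_P\nu$ and a term of top degree. Pairing $d\iota_P\nu$ with a 1-form $f\,dh$ gives $\pm\nu(\{f,h\})=0$, so $\JJ\nu$ is closed. By Lemma~\ref{closed}, the current $\JJ^k\nu$ is closed, and it represents $\JJ^kp$ because $\JJ$ commutes with harmonic projection. Finally, $\JJ$ lowers degree by at most two.
\end{proof}

\begin{theorem}\label{tame}
Let $M$ be a compact connected untwisted generalized K\"ahler manifold such that $P_+$ and $P_-$ admit traces. Then there are symplectic forms $\Omega_\pm$ whose $(1,1)$-parts with respect to $I_\pm$ are $\omega_\pm$. In particular, $\Omega_\pm$ tames $I_\pm$.
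\end{theorem}
\begin{proof}
By Lemma~\ref{trace}, the product of $\JJ_+^kp$ and $\JJ_-^lp$ has no components of degree less than $4n-2k-2l$. This exceeds $2n$ when $k+l<n$, so $\mu_{k,l}=0$ in that range. Lemmas~\ref{moments} and~\ref{extreme} now provide $\Omega_-$. The hypothesis is preserved by the symmetry exchanging $I_+$ and $I_-$, which gives $\Omega_+$.
\end{proof}

\begin{remark}\label{frol}
It follows that all the even Betti numbers of $M$ are positive. The Fr\"olicher spectral sequences of $I_\pm$ also degenerate at the first page; compare \cite{Cav}. Indeed, we may replace $\Xi$ in \eqref{filt} by the closed form $\Theta$. This identifies $W_q$ with $\wedge^{\bullet,q}$ and $d_1$ with $\delbar$. By \eqref{adj}, we have $d_1^*=d_{-1}$ and $d+d^*=2(d_1+d_1^*)$. The de Rham and Dolbeault cohomologies therefore have the same total dimension.
\end{remark}

\subsection{Splitting}

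The closed form $\Theta$ splits the holomorphic Courant algebroid which Gualtieri \cite{Gua14} associates to $I_-$. We combine this with the familiar fact that a holomorphic endomorphism of a bundle over a compact manifold has constant eigenvalues. For a related structure theorem in the Calabi--Yau case, see \cite{AFSU}.

\begin{theorem}\label{split}
Suppose that $p_0\ne0$, as is the case when $P_+$ and $P_-$ admit traces. Then the tangent bundle of $(M,I_-)$ has a holomorphic splitting $T=T_+\oplus T_-$ with $T_\pm\subset\im P_\pm$. In particular, if it is indecomposable, then $\JJ_+$ or $\JJ_-$ is symplectic everywhere.
\end{theorem}
\begin{proof}
Let $\ell_+\subset C_+\otimes\CC$ be the lift of the $(0,1)$-vectors of $I_+$. The bundles $\ell\oplus\ell_+$ and $\ell\oplus\ol\ell_+$ are eigenbundles of $\JJ_+$ and $\JJ_-$. They are therefore involutive and maximal isotropic, and they intersect in $\ell$.

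As $\Theta$ is closed, the map $X+\xi\mapsto X+\xi+\iota_X\Theta$ preserves the Courant bracket. It takes $\ell$ to $T^{0,1}$, where types now refer to $I_-$. The images of our two bundles contain $T^{0,1}$ and lie in its orthogonal complement. They thus descend to complementary subbundles
\[
\mathcal A_+\oplus\mathcal A_-=T^{1,0}\oplus(T^{1,0})^*.
\]
These are holomorphic, since the bracket with sections of $T^{0,1}$ induces the $\delbar$-operator.

The projection of $\mathcal A_\pm$ to $T^{1,0}$ is the image of
\[
(1-iI_-)(1\pm iI_+)=\pm i\,(1-iI_-)(I_+\mp I_-).
\]
The image of $I_+\mp I_-$ is $I_-$-invariant, so this projection is the $(1,0)$-part of $\im P_\pm$.

For $X\in T^{1,0}$, let $AX\in T^{1,0}$ be the vector part of the $\mathcal A_+$-component of $X$. Then $A$ is a holomorphic endomorphism with $\im A\subset\im P_+$ and $\im(1-A)\subset\im P_-$. Its characteristic polynomial is constant, so $T_+=\im A^n$ and $T_-=\ker A^n$ are complementary holomorphic subbundles. Since $A$ is invertible on $T_+$ and $1-A$ is invertible on $T_-$, the result follows.
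\end{proof}

By symmetry, the same statements hold for $I_+$, with $p_0$ taken with respect to $\N_+$.

\section{Six-manifolds}\label{six}

When $n=3$ a single intersection number is enough, and Lemma~\ref{support} can replace the hypothesis on traces.

\begin{theorem}\label{dimsix}
Let $M$ be a compact connected untwisted generalized K\"ahler 6-manifold.
\begin{enumerate}
\item If $I_+$ and $I_-$ do not commute everywhere, then at least one of them is tamed by a symplectic form.
\item In all cases, either one of $\JJ_\pm$ is symplectic everywhere, or the holomorphic tangent bundle of one of $I_\pm$ splits nontrivially.
\end{enumerate}
\end{theorem}
\begin{proof}
Assume first that the complex structures do not commute. By \eqref{types}, exactly one of $\JJ_\pm$ has even type, and we may suppose it is $\JJ_-$. It cannot have type two everywhere, since then equality would hold in \eqref{types}.

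We claim that $\mu_{0,1}=0$, that is, that $\JJ_-p$ has no component of degree zero. If $\JJ_-$ is symplectic everywhere, its normalized Liouville form is a trace, and the claim follows from Lemma~\ref{trace}. Otherwise its type two locus is a nonempty proper subset. By Lemma~\ref{stratum} it contains a compact generalized Poisson submanifold of positive codimension, and the claim follows from Lemma~\ref{support}.

Suppose that the components of $p$ of weight $0$ vanish for both $\N_+$ and $\N_-$. By conjugation so do those of weight $3$. Hence only joint eigenvalues $(q_+,q_-)\in\{1,2\}^2$ occur in $p$. By \eqref{NJ},
\[
\JJ_+=i(\N_++\N_--3),\qquad \JJ_-=i(\N_+-\N_-).
\]
As $\JJ_-$ has even type and $n=3$, its eigenvalues on even forms are odd multiples of $i$. This forces $q_+\ne q_-$, so that $\JJ_+p=0$. Therefore $(\N_--\frac32)p=\frac i2\JJ_-p$, and \eqref{mom} gives
\[
\tfrac12(a_1+a_2)=i^3\int_M\big((\N_--\tfrac32)p,\ p\big)=0,
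\]
because the integral is a multiple of $\mu_{0,1}$. This contradicts $p\ne0$. So the weight $0$ component is nonzero for one of $\N_\pm$. Lemma~\ref{extreme} and Theorem~\ref{split} now give both statements.

If the complex structures commute, then either $I_+=\pm I_-$ and the structure is K\"ahler, or the two eigenbundles of $I_+I_-$ split the tangent bundle holomorphically \cite{AG}.
\end{proof}

\begin{corollary}\label{sphere}
No rational homology 6-sphere admits a generalized K\"ahler structure, twisted or not.
\end{corollary}
\begin{proof}
Since $b_3=0$, the structure would be untwisted. Since $b_2=0$, neither of $\JJ_\pm$ could be symplectic. By Theorem~\ref{dimsix}, the tangent bundle would split into complex bundles of ranks one and two. Its Euler class would then vanish rationally, whereas $\chi=2$.
\end{proof}

\section{Examples}\label{examples}

A compact symplectic leaf carries a trace, namely its normalized Liouville measure. This covers structures which are symplectic or have a complex point. If $\JJ$ is generalized Calabi--Yau, with closed generator $\rho$, then $(\rho,\ol\rho)$ is an invariant volume form \cite{Gua11}. If $\JJ$ is stable with nonempty type-change locus, that locus is a Poisson submanifold with a generalized Calabi--Yau structure \cite{CG18}, and so carries a trace. Theorems~\ref{tame} and~\ref{split} therefore apply whenever each of $\JJ_\pm$ is of one of these kinds.

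\begin{example}[Hopf surfaces]
On the Hopf surfaces and their blow-ups in \cite{CG11}, the loci $D_+$ and $D_-$ are nonempty and disjoint. Both Poisson structures have traces, but the manifolds are not symplectic. So Theorems~\ref{meet} and~\ref{tame} both fail without exactness of $H$.
\end{example}

\begin{example}[Products]
Let $M_1$ and $M_2$ be del Pezzo surfaces, each with a generalized K\"ahler structure for which one generalized complex structure is symplectic and the other changes type along a curve $D_i$. Form the product, taking $\JJ_+$ to be symplectic along $M_2$ and $\JJ_-$ along $M_1$. Then neither of $\JJ_\pm$ is symplectic, so the alternative of a splitting in Theorem~\ref{split} does occur. The type-change loci meet in $D_1\times D_2$, where equality holds in Theorem~\ref{meet}.
\end{example}

\begin{example}[Flat ruled surfaces]\label{ruled}
A flat $\CC P^1$-bundle over a curve carries an untwisted generalized K\"ahler structure with commuting complex structures, and one of its Poisson structures has the horizontal leaves as symplectic leaves \cite{AG}. A trace for it determines a nonzero holonomy-invariant distribution on $\CC P^1$. No such distribution exists when the holonomy is dense in $PSL(2,\CC)$. These surfaces are K\"ahler, so the hypothesis of Theorem~\ref{tame} is not necessary for its conclusion.
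\end{example}

We expect every compact untwisted generalized K\"ahler manifold to be K\"ahler, and Theorem~\ref{volume} is evidence for this which needs no traces. The first case in which we cannot produce a symplectic form is that of a six-manifold with commuting complex structures, one of whose two foliations has no trace.

\end{document}
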